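\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma_3^{\mathsf p}}
\newcommand{\PiTwo}{\Pi_2^{\mathsf p}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{0.85\textwidth}{\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3}}\end{center}}

\title{The Radius of a Polytope Is $\Sig$-Hard to Approximate\\ Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

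\begin{abstract}
The \emph{radius} of a polytope is the least $R$ such that some vertex can reach every other vertex along at most $R$ edges. Dorfer asked whether computing it is $\Sig$-hard when the polytope is given by linear inequalities. We prove that it is, and that approximating the radius within any constant factor smaller than $2$ is already $\Sig$-hard. The constant $2$ is best possible unless the polynomial hierarchy collapses. For simple polytopes, we prove $\Sig$-hardness for every factor smaller than $3/2$.
\end{abstract}

\section{Introduction}
The simplex method walks along the edges of a polytope, so distances in the graph of the polytope bound its number of steps from below. The diameter describes the worst starting vertex, and its complexity has been studied for three decades. The radius describes the best starting vertex, chosen before the objective function is known. Its definition has one more quantifier than that of the diameter. We determine how much this quantifier costs.

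All polytopes in this paper are given by rational linear inequalities and equations. For vertices $u,u'$ of a polytope $P$, let $d_P(u,u')$ be their distance in the graph of $P$. The \emph{eccentricity} of $u$ is $\ecc(u)=\max_{u'}d_P(u,u')$, and the \emph{radius} of $P$ is $\rad(P)=\min_u\ecc(u)$. A vertex attaining the minimum is a \emph{center}. We consider the following problem and its gap version for a constant $\alpha\ge1$.

\problemdef{Radius}{A polytope $P$ and an integer $R$ in unary.}{Decide whether $\rad(P)\le R$.}
\problemdef{$\alpha$-Gap Radius}{A polytope $P$ and an integer $R$ in unary.}{Distinguish between $\rad(P)\le R$ and $\rad(P)>\alpha R$.}

Vertices have polynomial encoding length, and vertices and edges can be recognized in polynomial time. Hence \textsc{Radius} is in $\Sig$. Moreover, any vertex $u$ satisfies $\rad(P)\le\ecc(u)\le2\rad(P)$, so the $\PiTwo$ test ``$\ecc(u)\le2R$'' solves \textsc{$2$-Gap Radius}. The third quantifier can therefore matter only for $\alpha<2$.

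\subsection{Related Work}
\paragraph{Diameters of polytopes.}
Frieze and Teng~\cite{FT} proved that computing the diameter is weakly NP-hard, and Sanit\`a~\cite{San} proved strong NP-hardness. N\"obel and Steiner~\cite{NS} obtained NP-hardness for bipartite perfect matching polytopes, and Wulf~\cite{Wulf} showed that the problem is $\PiTwo$-complete on that class. Black and Steiner~\cite{BS} proved NP-hardness for simple polytopes. The idea of letting a knapsack-type hyperplane decide whether a short path exists comes from~\cite{FT,BS}, as does the idea of lengthening paths by repeated cuts. We use both.

\paragraph{Radii of large graphs.}
Hemaspaandra, Hemaspaandra, Tantau, and Watanabe~\cite{HHTW} showed that the radius problem is $\Sig$-complete for graphs described by circuits. Dorfer~\cite{Dor} proved $\Sig$-completeness for flip graphs of odd matchings. He asked whether computing the radius or a center of a polytope is also $\Sig$-hard~\cite[Section~6, Question~1]{Dor}.

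\paragraph{Approximation in the polynomial hierarchy.}
Umans~\cite{Uma} used dispersers to create approximation gaps at the second level without a PCP theorem. Mossel and Umans~\cite{MU} showed that the VC dimension of a succinct set system is $\Sig$-hard to approximate within $2-\eps$. Our use of a list-decodable code follows this line of work.

\subsection{Our Results and Organization}
We answer Dorfer's question and find the exact approximation threshold: \textsc{$\alpha$-Gap Radius} is $\Sig$-hard for every $\alpha<2$ (Theorem~\ref{thm:general}). By the observation above, this cannot be extended to $\alpha=2$ unless $\Sig=\PiTwo$. For simple polytopes, we prove the same hardness for every $\alpha<3/2$ (Theorem~\ref{thm:simple}). The proof also shows that an approximate center reveals a witness for the outermost quantifier (Remark~\ref{rem:center}).

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:general} contains the reduction, and Section~\ref{sec:simple} adapts it to simple polytopes.

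\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. A $d$-dimensional polytope is \emph{simple} if each vertex lies on exactly $d$ facets. The faces of a product of polytopes are the products of faces of the factors, and distances in a product are sums of distances in the factors.

Call a polytope \emph{facet-dominated} if, for every face $\Phi$ and every nonempty facet $\Phi'$ of $\Phi$, each vertex of $\Phi$ is equal or adjacent to a vertex of $\Phi'$.

\begin{lemma}\label{lem:dom}
Simplices are facet-dominated. The property is preserved by products and by taking the join with a simplex.
\end{lemma}
\begin{proof}
The first statement is clear. A facet of a face of a product arises by replacing one factor with one of its facets, which settles products.

Consider the join of a simplex $S$ and a facet-dominated polytope $T$. Every vertex of $S$ is adjacent to all other vertices. So we may assume that the given vertex lies in $T$ and that $\Phi'\subseteq T$. If $\Phi\subseteq T$, we use the property of $T$. Otherwise $\Phi'=\Phi\cap T$, which contains the vertex.
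\end{proof}

\begin{lemma}\label{lem:cramer}
Let $d\le K$, let $Z$ be a nonempty set of integer points in $[-W,W]^d$ with $W\ge1$, and put $\Gamma=K!\,(2W)^K$.
\begin{enumerate}
\item If $\aff Z\ne\R^d$, then $Z$ lies in a hyperplane $\lambda\cdot z=\lambda_0$ with integer coefficients and $0<\|\lambda\|_\infty\le\Gamma$.
\item An integer point outside $\conv Z$ has $\ell_\infty$-distance at least $1/(K\Gamma)$ from $\conv Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Cramer's rule, $\aff Z$ and $\conv Z$ are described by integer constraints whose normal vectors have entries of absolute value at most $\Gamma$. An integer point that violates such a constraint violates it by at least $1$.
\end{proof}

We use two known theorems.

\begin{theorem}[Larman~\cite{Lar}]\label{thm:larman}
The diameter of a $d$-dimensional polytope is at most $2^d$ times its number of facets.
\end{theorem}

\begin{theorem}[Guruswami and Sudan~\cite{GS}]\label{thm:GS}
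Given a prime $r$, an integer $k\ge 1$, and a set $S\subseteq\F_r^2$, one can list all polynomials of degree less than $k$ whose graphs contain more than $\sqrt{k|S|}$ points of $S$, in time polynomial in $r$ and $k$.
\end{theorem}

\section{General Polytopes}\label{sec:general}
This section proves our main result.

\begin{theorem}\label{thm:general}
For every constant $1\le\alpha<2$, \textsc{$\alpha$-Gap Radius} is $\Sig$-hard. In particular, \textsc{Radius} is $\Sig$-complete.
\end{theorem}

Here is the plan. In Section~\ref{sec:equations}, we build a product polytope $Q$ whose vertices are essentially strings of length $n$. A candidate center encodes the outer existential variables, and a target encodes the universal variables. A vertex halfway between them carries part of each encoding, and linear equations test whether the two parts satisfy the formula.

In Section~\ref{sec:lift}, we lift $Q$ to a polytope $P$ by adding \emph{gates}. A gate is cheap to cross at a vertex that passes the test and expensive to cross elsewhere. We prove this in Section~\ref{sec:graph}. In Section~\ref{sec:proof}, we show that the radius is close to $n$ for a true formula and at least nearly $2n$ for a false one.

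Fix a small $\eps>0$ with $1/\eps$ an integer, and let $K=1/\eps$. Constants in $O(\cdot)$ may depend on $\eps$.

\subsection{From Quantified Formulas to Linear Equations}\label{sec:equations}
For a Boolean formula $\varphi(x,y,z)$, call a pair $(x,y)$ \emph{good} if $\varphi(x,y,z)$ holds for some $z$. Call $x$ \emph{winning} if $(x,y)$ is good for every $y$. The following problem is $\Sig$-complete~\cite{Sto,Wra}.

\problemdef{$\exists\forall\exists$-SAT}{A Boolean formula $\varphi(x,y,z)$.}{Decide whether a winning $x$ exists.}

\paragraph{Assumptions.}
Replace $\varphi$ by $\bigwedge_{i=1}^{2/\eps}\varphi(x,y^i,z^i)$, with fresh variables $y^i,z^i$. This does not change which $x$ are winning, and it ensures the following property.
\begin{itemize}
\item[(A)] For every set $\mathcal X$ of at most $2/\eps$ assignments that are not winning, there is a single $y$ such that no pair $(x,y)$ with $x\in\mathcal X$ is good.
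\end{itemize}
After adding dummy variables, we may assume that $x,y\in\{0,1\}^k$.

\paragraph{Codewords.}
Choose a prime $r$ with $100k/\eps^3\le r\le200k/\eps^3$, and let $\F=\F_r$. Let $n=rm$, where $m$ is chosen below. Split $[n]$ into $r$ \emph{blocks} of size $m$, indexed by $\F$. For $x\in\{0,1\}^k$, put $\pi_x(\gamma)=\sum_i x_i\gamma^{i-1}$. The codeword $\Enc(x)\in\F^n$ has entry $\pi_x(\gamma)$ at every position of block $\gamma$.

\begin{claim}\label{cl:list}
Any string of length $n$ agrees in at least $\eps n$ positions with fewer than $2/\eps$ codewords.
\end{claim}
\begin{proof}
Two distinct codewords agree in fewer than $km\le\eps^3n/100$ positions. If there were $2/\eps$ such codewords, their agreement sets would cover at least $2n-(2/\eps^2)\,\eps^3n/100>n$ positions.
\end{proof}

\paragraph{Symbols.}
The \emph{plain} symbols are the elements of $A=\F\cup\{\bot\}$. The \emph{typed} symbols are the elements of $B=[K]\times\{0,1\}\times\F$, and their three components are called \emph{type}, \emph{flag}, and \emph{value}. Let
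\[
J=\Bigl\{(\lambda,\mu,\nu,\rho)\in\R_{\ge0}^{A}\times\R_{\ge0}^{K}\times\R_{\ge0}^{2}\times\R_{\ge0}^{\F}\ :\ \textstyle\sum\mu=\sum\nu=\sum\rho=1-\sum\lambda\Bigr\}.
\]
This is the join of a simplex with vertex set $A$ and a product of three simplices with vertex set $B$. It has the following properties.
\begin{itemize}
\item[(J1)] $J$ is a facet-dominated $0/1$-polytope with vertex set $A\cup B$.
\item[(J2)] Each plain symbol is adjacent to every other symbol.
\item[(J3)] The indicator of each plain symbol, of each type, and of each value extends to an affine function on $J$.
\item[(J4)] Two typed symbols that differ in both type and flag have distance $2$.
\end{itemize}
We use (J4) and the particular value $K=1/\eps$ only in the last step of Section~\ref{sec:proof}.

\paragraph{The Test.}
The \emph{histogram} of a string in $(A\cup B)^n$ records, for each block, the number of occurrences of each plain symbol and the number of typed symbols of each value. A pair $(\gamma,\sigma)\in\F^2$ is \emph{heavy} if at least $\eps m/2$ typed symbols in block $\gamma$ have value $\sigma$. Let $\mathcal Y$ be the set of all $y\in\{0,1\}^k$ such that $(\gamma,\pi_y(\gamma))$ is heavy for at least $\eps r/2$ elements $\gamma$. There are at most $2r/\eps$ heavy pairs, and $\sqrt{2kr/\eps}<\eps r/2$. So $\mathcal Y$ can be computed in polynomial time by Theorem~\ref{thm:GS}.

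The histogram \emph{passes the test} if there is an $x\in\{0,1\}^k$ such that
\begin{itemize}
\item[(T1)] in each block $\gamma$, no plain symbol other than $\pi_x(\gamma)$ occurs, and
\item[(T2)] $(x,y)$ is good for every $y\in\mathcal Y$.
\end{itemize}
This is an NP property of the histogram, whose entries are written in binary. Hence it is decided by a nondeterministic circuit of NAND gates whose size is polynomial in $|\varphi|$ and $\log m$.

\paragraph{The Equations.}
We express acceptance by linear equations in a string and in additional $0/1$ variables, called \emph{witness bits}.
\begin{itemize}
\item There is a witness bit for every wire of the circuit, and the output bit equals $1$.
\item Each histogram entry equals the number represented by its input wires. This is linear by (J3).
\item A gate with inputs $b,b'$ and output $b''$ gives the equation $b+b'+2b''-b'''=2$, where $b'''$ is a fresh witness bit. It is solvable exactly when $b''$ is the NAND of $b$ and $b'$.
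\item Each of these bits has $K$ further copies, with equations stating that the copies are equal to it.
\end{itemize}
Let $\omega$ be the total number of witness bits. It is polynomial in $|\varphi|$ and $\log m$. So we can choose $m$ polynomial in $|\varphi|$ such that $\omega\le n^{1/4}$ and $n$ exceeds any required constant depending on $\eps$. Define
\[
Q=J^n\times[0,1]^\omega\times[0,1]^K .
\]
The last $K$ coordinates $s_1,\dots,s_K$ are called \emph{switches} and do not occur in the equations. For a vertex $v$ of $Q$ and $i\in[n]$, we write $v_i$ for its $i$-th symbol. By Lemma~\ref{lem:dom}, $Q$ is facet-dominated.

Write the equations as $e_0=\dots=e_{\ell-1}=0$. Each $e_l$ is affine on $Q$ and integral at its vertices. Let $N_j$ be the affine function that counts the symbols of type $j$. With $E=3n$, we have $|e_l|\le E$ and $0\le N_j\le E$ on $Q$.

The construction immediately gives the following.

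\begin{claim}\label{cl:complete}
Let $x$ be winning, and let $v$ be a vertex of $Q$ such that $v_i=\Enc(x)_i$ whenever $v_i$ is plain. Then the witness bits of $v$ can be reset so that all $e_l$ vanish.
\end{claim}

For the converse, we must allow points that are slightly fractional. Call a face of $Q$ \emph{open} if it contains a point at which all $e_l$ vanish.

\begin{claim}\label{cl:sound}
Let $c$ be a vertex of an open face $\Phi$ with $\dim\Phi\le K$. Then there is an $x$ with the following properties.
\begin{enumerate}
\item All but at most $K$ of the plain symbols $c_i$ satisfy $c_i=\Enc(x)_i$.
\item If at least $2\eps n$ of the symbols $c_i$ are typed with value $\Enc(y)_i$, then $(x,y)$ is good.
\end{enumerate}
\end{claim}
\begin{proof}
Let all $e_l$ vanish at $q\in\Phi$. At most $K$ factors of $Q$ are non-constant on $\Phi$. Among the $K+1$ copies of any witness bit, one is therefore integral at $q$, and then all are. Thus the affine extension of the histogram is integral at $q$ and passes the test, with some $x$.

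Each position contributes a nonnegative amount to each histogram entry. In all but at most $K$ positions, $q$ has the same symbol as $c$. So (T1) gives the first property.

For the second property, at least $2\eps n-K\ge\eps n$ positions of $q$ hold a typed symbol with value $\Enc(y)_i$. The blocks $\gamma$ for which $(\gamma,\pi_y(\gamma))$ is not heavy contain at most $\eps n/2$ of these positions. Hence at least $\eps r/2$ of these pairs are heavy. So $y\in\mathcal Y$, and (T2) applies.
\end{proof}

\subsection{From Linear Equations to a Polytope}\label{sec:lift}
\paragraph{Heights.}
Define integers by
\[
M_1=4E,\qquad W_j=2E\,M_j^{\ell+1},\qquad M_{j+1}=2E\cdot K!\cdot W_j^K .
\]
For $j\in[K]$, define the affine function
\[
w_j=M_j^{\ell+1}N_j-M_j^{\ell}s_j+\sum_{l=0}^{\ell-1}M_j^{l}e_l .
\]
It is integral at the vertices of $Q$, and $|w_j|\le W_j$. The last sum has absolute value less than $M_j^\ell$. Therefore, at every vertex of $Q$,
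\begin{equation}\label{eq:height}
|w_j-M_j^{\ell+1}N_j|<\tfrac12M_j^{\ell+1},\qquad\text{and}\qquad w_j<M_j^{\ell+1}N_j\ \text{ if }s_j=1 .
\end{equation}

\paragraph{Gates.}
Put
\[
p=\lceil\sqrt n\,\rceil,\qquad \Gamma=K!\,(2W_K)^K,\qquad \delta=\frac1{4K\Gamma},\qquad \theta=\frac{\delta}{p+1}.
\]
A \emph{$j$-gate} is a number $C=bM_j^{\ell+1}$, where $b$ is a multiple of $p$ with $0\le b\le n$. Note that $|w_j-C|\le W_j$ on $Q$. The \emph{window} of $C$ is the interval $[C-\delta,C+\delta]$. It contains the \emph{upper breakpoints} $C+i\theta^j$ and the \emph{lower breakpoints} $C-i\theta^j$ for $i\in[p+1]$. Let $U_j$ and $L_j$ be the sets of upper and lower breakpoints of all $j$-gates.

\paragraph{Completing the Construction.}
Let
\[
f_j(\xi)=H-\sum_{\beta\in U_j}|\xi-\beta|,\qquad g_j(\xi)=-H+\sum_{\beta\in L_j}|\xi-\beta|,
\]
where $H$ is large enough that $f_j>0>g_j$ on $w_j(Q)$ for all $j$. Define
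\[
P=\bigl\{(q,t)\in Q\times\R^K\ :\ g_j(w_j(q))\le t_j\le f_j(w_j(q))\text{ for all }j\in[K]\bigr\}.
\]
The function $f_j$ is concave and $g_j$ is convex, so we write one inequality for each of their linear pieces. Since $K$ is constant, all numbers have polynomial encoding length. Thus $P$ is constructed in polynomial time.

We say that a point of $P$ lies on the \emph{upper $j$-surface} if $t_j=f_j(w_j(q))$, and on the \emph{lower $j$-surface} if $t_j=g_j(w_j(q))$. Intuitively, a walk that crosses a gate on one surface meets $p+1$ breakpoints. It can avoid them by changing surfaces at a vertex with $w_j=C$.

\subsection{The Graph of the Polytope}\label{sec:graph}
Consider a face of $P$ and a point $(q,t)$ in its relative interior. The \emph{carrier} of the face is the smallest face $\Phi$ of $Q$ containing $q$. An index $j$ is \emph{free} if the point lies on neither $j$-surface. It is \emph{pinned} if the point lies on a $j$-surface and $w_j(q)$ is a breakpoint of that surface. These notions depend only on which inequalities are tight, and hence only on the face. A vertex of $P$ is \emph{open} if its carrier is open.

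\begin{claim}\label{cl:dim}
A face of $P$ with carrier $\Phi$, pinned set $\Pi$, and $d$ free indices has dimension $\dim\Phi-|\Pi|+d$, and $|\Pi|\le\dim\Phi$.
\end{claim}
\begin{proof}
The tight inequalities say that $q\in\aff\Phi$, that $w_j(q)$ equals a breakpoint $\beta_j$ for each $j\in\Pi$, and that $t_j$ is an affine function of $q$ for each $j$ that is not free. It therefore suffices to show that $(w_j)_{j\in\Pi}$ maps $\aff\Phi$ onto $\R^\Pi$.

Otherwise, Lemma~\ref{lem:cramer} gives integers $\lambda_j$, not all zero and bounded by $\Gamma$, such that $\sum_{j\in\Pi}\lambda_j\beta_j$ is an integer. Each $\beta_j$ is an integer plus $i_j\theta^j$, where $1\le|i_j|\le p+1$. Let $j_0$ be the least index with $\lambda_{j_0}\ne0$. In the sum $\sum_j\lambda_ji_j\theta^j$, the term $j_0$ has absolute value at least $\theta^{j_0}$. The later terms contribute at most $K\Gamma(p+1)\theta^{j_0+1}=\theta^{j_0}/4$. So this sum is nonzero. Its absolute value is at most $K\Gamma\delta=1/4$, so it is not an integer, a contradiction.
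\end{proof}

We record three consequences of Claim~\ref{cl:dim}.
\begin{itemize}
\item[(G1)] A vertex has no free index and satisfies $\dim\Phi=|\Pi|\le K$.
\item[(G2)] If $j$ is free on an edge, then $q$ is constant along the edge, and its ends lie on different $j$-surfaces. If $j$ is not free, then the edge lies in one linear piece of one $j$-surface.
\item[(G3)] An edge satisfies $\dim\Phi\le|\Pi|+1$. The pinned set of each end contains $\Pi$. So, by (G1), the carrier of each end is $\Phi$ or a facet of $\Phi$. It equals $\Phi$ if that end has an additional pinned index.
\end{itemize}

The next claim shows that gates with different indices cannot be used to bypass each other.

\begin{claim}\label{cl:window}
Let $u=(q,t)$ be a vertex of $P$ such that $w_j(q)$ lies in the window of a $j$-gate. Then $j$ is pinned at $u$, or $u$ is open.
\end{claim}
\begin{proof}
Let $u$ have carrier $\Phi$ and pinned set $\Pi$, and suppose that $j\notin\Pi$. List $\Pi\cup\{j\}$ as $j_1<\dots<j_d$, so that $d=\dim\Phi+1$. Each $w_{j_i}(q)$ is within $\delta$ of a $j_i$-gate $C_i$. Apply the second part of Lemma~\ref{lem:cramer} to the images of the vertices of $\Phi$ under $(w_{j_1},\dots,w_{j_d})$. It shows that some point of $\Phi$ satisfies $w_{j_i}=C_i$ for all $i$.

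Put $\Phi_0=\Phi$ and $\Phi_i=\Phi_{i-1}\cap\{w_{j_i}=C_i\}$. All these polytopes are nonempty, so the dimension cannot drop $d$ times. Hence, for some $i$, the equation $w_{j_i}=C_i$ holds on all of $\Phi_{i-1}$.

The points of $\Phi_{i-1}$ are the convex combinations of vertices of $\Phi$ that satisfy the first $i-1$ gate equations. Take a basic solution for the coefficients of such a combination, and let $q'$ be the resulting point. The coefficients have a common denominator $D$, where $D=1$ if $i=1$, and $D\le K!\,W_{j_{i-1}}^K$ otherwise. In both cases $DE<M$, where $M=M_{j_i}$. Writing $C_i=bM^{\ell+1}$, we have at $q'$
\[
M^{\ell+1}\,D(N_{j_i}-b)-M^\ell\,Ds_{j_i}+\sum_{l<\ell}M^l\,De_l=0 .
\]
The coefficients of the powers of $M$ are integers of absolute value less than $M$. The lowest nonzero coefficient would have to be divisible by $M$, so all of them are zero. Thus all $e_l$ vanish at $q'\in\Phi$.
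\end{proof}

\begin{lemma}\label{lem:walk}
Consider a walk in the graph of $P$ from $u'$ to $u''$. Let $c'$ and $c''$ be vertices of the carriers of $u'$ and $u''$, respectively.
\begin{enumerate}
\item The walk has length at least $d_Q(c',c'')-2K$.
\item If no internal vertex is open, then for every $j\in[K]$ the walk has length at least
\[
d_Q(c',c'')+|N_j(c'')-N_j(c')|-p-5K .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1.~For a vertex $u$ of $P$, let $h(u)$ be the least distance in $Q$ from $c''$ to a vertex of the carrier of $u$. Since $Q$ is facet-dominated, (G3) shows that $h$ changes by at most $1$ along each edge. Call an edge \emph{idle} if its ends have the same carrier. Along such an edge, $h$ does not change.

The carrier of $u'$ has at most $K$ non-constant factors, each of diameter at most $2$. Hence $h(u')\ge d_Q(c',c'')-2K$, while $h(u'')=0$. So the walk has at least $d_Q(c',c'')-2K$ edges that are not idle.

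2.~Reversing the direction of the following argument if necessary, assume that $\Delta=N_j(c'')-N_j(c')\ge0$. On the vertices of a carrier, $N_j$ varies by at most $K$. By \eqref{eq:height}, the walk passes from below to above the window of every $j$-gate $bM_j^{\ell+1}$ with
\[
N_j(c')+K+1\le b\le N_j(c'')-K-1 .
\]
There are at least $(\Delta-2K-1)/p-1$ such gates. It suffices to find, for each of them, $p$ idle edges whose ends lie in its window. Together with the first part, this gives the claimed bound.

Fix such a gate. Take a subwalk that starts below the window, ends above it, and has all its internal vertices inside it. By Claim~\ref{cl:window}, $j$ is pinned at each of these internal vertices.

No edge of the subwalk has $j$ free. Indeed, $w_j$ is constant on such an edge by (G2), so both of its ends would be internal. Then $j$ would be pinned on both surfaces at the same value of $w_j$, contradicting $U_j\cap L_j=\emptyset$.

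Thus the subwalk stays on one $j$-surface, and by (G2) no edge jumps over a breakpoint of that surface. For each of the $p$ pairs of consecutive breakpoints of the gate on this surface, some edge therefore joins the two corresponding values of $w_j$. The index $j$ is pinned at both ends of this edge but not in its interior. By (G3), the edge is idle.
\end{proof}

\subsection{$\Sig$-hardness (Proof of Theorem~\ref{thm:general})}\label{sec:proof}
A \emph{lift} of a vertex $v$ of $Q$ is a vertex of $P$ obtained from $v$ by choosing one $j$-surface for each $j$. Two lifts of $v$ that differ in a single choice are adjacent. An edge $vv'$ of $Q$ lifts to an edge of $P$ whenever, for each $j$, the chosen $j$-surface has no breakpoint between $w_j(v)$ and $w_j(v')$.

\subsubsection{True Formulas}
\begin{claim}\label{cl:yes}
If a winning $x$ exists, then $\rad(P)\le(1+\eps)n$.
\end{claim}
\begin{proof}
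Call a vertex of $Q$ \emph{standard} if all its switches equal $1$. Unless stated otherwise, we use the lift that lies on all upper surfaces. By \eqref{eq:height}, an edge between two standard vertices lifts as long as it does not move any $N_j$ between $b$ and $b+1$ for a multiple $b$ of $p$.

Let $v$ be a standard vertex with string $\Enc(x)$. We first reach an arbitrary standard vertex $a$ from $v$. One at a time, we change the positions at which $a$ has a typed symbol. Each change is an edge of $Q$ by (J2). If a change would raise some $N_j$ from a multiple $b$ of $p$ to $b+1$, we replace it by the following steps.
\begin{enumerate}
\item Reset the witness bits so that all $e_l$ vanish. This is possible by Claim~\ref{cl:complete}.
\item Set $s_j=0$. Now $w_j$ equals the gate $bM_j^{\ell+1}$, and no upper breakpoint has been crossed.
\item Move to the lower $j$-surface and change the symbol. No lower breakpoint is crossed.
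\item Set $s_j=1$ and return to the upper $j$-surface.
\end{enumerate}
No gate of another index is crossed during these steps, because all other switches and counts stay fixed. The replacement costs at most $\omega+4$ additional edges, and it occurs at most $n/p+K$ times. Finally, we change the remaining symbols and the witness bits to those of $a$, which affects no $N_j$. Each symbol is changed at most once, so the total length is at most
\[
n+(n/p+K)(\omega+4)+\omega=n+O(n^{3/4}).
\]

Now let $u$ be any vertex of $P$, with carrier $\Phi$. Let $\Phi^*$ be the face obtained from $\Phi$ by allowing all switches to vary. Then $\Phi^*$ contains a standard vertex $a$, and $\dim\Phi^*\le2K$. The preimage of $\Phi^*$ in $P$ is a face of dimension at most $3K$. It contains both $u$ and the lift of $a$.

Being a $0/1$-polytope of bounded dimension, $\Phi^*$ has $O(1)$ facets. Each $N_j$ varies by at most $K$ on $\Phi^*$, so $w_j(\Phi^*)$ meets at most one window. Hence the preimage has $O(p)$ facets, and its diameter is $O(p)$ by Theorem~\ref{thm:larman}. The lift of $v$ therefore has eccentricity at most $n+O(n^{3/4})\le(1+\eps)n$.
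\end{proof}

\subsubsection{False Formulas}
Let $u$ be any vertex of $P$, and let $v$ be a vertex of its carrier. Put
\[
I=\{i\in[n]: v_i\text{ is plain}\},\qquad
\mathcal X=\{x: v_i=\Enc(x)_i\text{ for at least }\eps n\text{ positions }i\}.
\]
Suppose that no member of $\mathcal X$ is winning, as is the case when the formula is false. By Claim~\ref{cl:list} and (A), there is a $y$ such that no pair $(x,y)$ with $x\in\mathcal X$ is good.

Choose $j$ with $N_j(v)\le n/K$, and let $\tau$ be the indicator function of type $j$. Let $a$ be a vertex of $Q$ such that every $a_i$ has type $j$ and value $\Enc(y)_i$. Whenever $v_i$ is typed, give $a_i$ the flag opposite to that of $v_i$. Then $a_i\ne v_i$ for all $i$. Let
\[
I'=\{i\notin I:\ \tau(v_i)=0\text{ and }d_J(v_i,a_i)=2\}.
\]

\begin{claim}\label{cl:no}
We have $\ecc(u)\ge n+|I|+|I'|-5\eps n$.
\end{claim}
\begin{proof}
Take a shortest path from $u$ to a lift of $a$. Represent each vertex of the path by a vertex of its carrier, using $v$ for $u$. A vertex is \emph{late} if its representative has the same symbol as $a$ in at least $2\eps n$ positions. In particular, $u$ is not late.

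Let $u''$ be the first vertex that is both open and late, or the last vertex of the path if there is none. Let $u'$ be the last open vertex strictly before $u''$, or $u$ if there is none. Let $c'$ and $c''$ be their representatives. We have
\begin{equation}\label{eq:few}
|\{i: c'_i=a_i\}|<2\eps n\qquad\text{and}\qquad|\{i\in I: c''_i=v_i\}|<2\eps n .
\end{equation}
The first inequality holds because $u'$ is not late. The second is clear if $c''=a$. Otherwise $u''$ is open and late, and Claim~\ref{cl:sound} provides an $x$ such that $(x,y)$ is good. Thus $x\notin\mathcal X$. Moreover, all but $K$ of the positions $i\in I$ with $c''_i=v_i$ satisfy $v_i=\Enc(x)_i$. So there are fewer than $\eps n+K\le2\eps n$ such positions.

No vertex strictly between $u'$ and $u''$ is open. Apply Lemma~\ref{lem:walk} to the three parts of the path, using its second statement for the middle part. The length of the path is then at least $\sum_{i\in[n]}\kappa_i-p-9K$, where
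\[
\kappa_i=\underbrace{d_J(v_i,c'_i)+d_J(c'_i,c''_i)+d_J(c''_i,a_i)}_{=:\,D_i}+\tau(c''_i)-\tau(c'_i).
\]
We bound $\kappa_i$ according to the pair $(\tau(c'_i),\tau(c''_i))$. Recall that $\tau(a_i)=1$ and $D_i\ge d_J(v_i,a_i)\ge1$.
\begin{itemize}
\item \emph{Pair $(0,1)$.} Then $\kappa_i=D_i+1\ge2$.
\item \emph{Pair $(1,0)$.} Then $c'_i\ne c''_i\ne a_i$, so $\kappa_i\ge1$. If $i\in I\cup I'$, then also $v_i\ne c'_i$, so $\kappa_i\ge2$.
\item \emph{Pair $(0,0)$.} Then $\kappa_i=D_i\ge d_J(v_i,a_i)$. Since $c''_i\ne a_i$, we have $\kappa_i\ge2$ unless $c''_i=v_i$.
\item \emph{Pair $(1,1)$.} Again $\kappa_i=D_i\ge d_J(v_i,a_i)$. If $i\in I$, then $c'_i\ne v_i$, so $\kappa_i\ge2$ unless $c'_i=a_i$.
\end{itemize}
Hence $\kappa_i\ge1$ for all $i$, and $\kappa_i\ge2$ for all $i\in I'$. By \eqref{eq:few}, we also have $\kappa_i\ge2$ for all but $4\eps n$ of the positions $i\in I$. The claim follows because $p+9K\le\eps n$.
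\end{proof}

By (J4), every position outside $I$ with $\tau(v_i)=0$ belongs to $I'$. Hence
\[
|I|+|I'|\ge n-n/K=(1-\eps)n,
\]
and Claim~\ref{cl:no} yields $\ecc(u)\ge(2-6\eps)n$.

Thus $\rad(P)\le(1+\eps)n$ if the formula is true, and $\rad(P)\ge(2-6\eps)n$ if it is false. Given $\alpha<2$, choose $\eps$ with $\alpha(1+\eps)<2-6\eps$, and set $R=\lfloor(1+\eps)n\rfloor$. This proves Theorem~\ref{thm:general}. \qed

\begin{remark}\label{rem:center}
The set $\mathcal X$ can be computed from $u$ in polynomial time. To do so, apply Theorem~\ref{thm:GS} to the pairs $(\gamma,\sigma)$ such that the plain symbol $\sigma$ occurs at least $\eps m/2$ times in block $\gamma$ of $v$, and filter the output. For a true formula, any vertex of eccentricity less than $(2-6\eps)n$ therefore yields a list of fewer than $2/\eps$ assignments, at least one of which is winning.
\end{remark}

\begin{remark}
The hardness does not depend on large coefficients. After clearing denominators, each constraint can be evaluated bit by bit with Horner's rule, using new variables that are determined by equations. This gives an affinely isomorphic polytope whose description has all coefficients in $\{0,\pm1,\pm2\}$.
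\end{remark}

\section{Simple Polytopes}\label{sec:simple}
The join $J$ is not simple. In this section, we replace it by a simplex at the price of a smaller gap.

\begin{theorem}\label{thm:simple}
For every constant $1\le\alpha<3/2$, \textsc{$\alpha$-Gap Radius} is $\Sig$-hard even for simple polytopes. In particular, \textsc{Radius} is $\Sig$-complete on simple polytopes.
\end{theorem}

\begin{proof}
Run the construction of Section~\ref{sec:general} with $K=1$, and let $J$ be the simplex with vertex set $A\cup B$. Properties (J1)--(J3) still hold, and hence so do all the claims and lemmas of that section.

Now $Q$ is a product of simplices, so it is simple. Consider a vertex of $P$ with carrier $\Phi$ and pinned set $\Pi$. Exactly $\dim Q-\dim\Phi$ facet inequalities of $Q$ are tight at it, along with $1+|\Pi|$ of the new inequalities. By (G1), the total is $\dim Q+1=\dim P$. Thus $P$ is simple.

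If the formula is true, then $\rad(P)\le(1+\eps)n$ by Claim~\ref{cl:yes}. Suppose that it is false. Let $u$ be a vertex of $P$, and define $v$ and $I$ as before. Claim~\ref{cl:no} gives
\begin{equation}\label{eq:first}
\ecc(u)\ge n+|I|-5\eps n .
\end{equation}
When $I$ is small, we use a different target.

\begin{claim}\label{cl:second}
We have $\ecc(u)\ge2n-|I|-\eps n$.
\end{claim}
\begin{proof}
Let $a$ be a vertex of $Q$ with $a_i=\bot$ if $v_i\ne\bot$, and $a_i=0$ otherwise. Then $a_i\ne v_i$ for all $i$, and $N_1(a)=0$.

On a shortest path from $u$ to a lift of $a$, let $u'$ be the last open vertex, and let $c$ be a vertex of its carrier. If no vertex is open, put $u'=u$ and $c=v$. In either case, at most one position $i\notin I$ has $c_i=\bot$. This follows from Claim~\ref{cl:sound} in the first case and from the definition of $I$ in the second.

By Lemma~\ref{lem:walk}, the path has length at least
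\[
\sum_{i\in[n]}\bigl(d_J(v_i,c_i)+d_J(c_i,a_i)+\tau(c_i)\bigr)-p-7 ,
\]
where $\tau$ is now the indicator of being typed. Every summand is at least $1$. Let $i\notin I$ and $c_i\ne\bot$, so that $c_i\ne a_i$. If $c_i$ is typed, then $\tau(c_i)=1$. If it is plain, then $c_i\ne v_i$. So the summand is at least $2$ in both cases. The length is therefore at least $2n-|I|-p-8\ge 2n-|I|-\eps n$.
\end{proof}

Averaging \eqref{eq:first} and Claim~\ref{cl:second} gives $\ecc(u)\ge(3/2-3\eps)n$ for every vertex $u$. Choosing $\eps$ with $\alpha(1+\eps)<3/2-3\eps$ completes the reduction.
\end{proof}

\begin{remark}
We do not know whether \textsc{$\alpha$-Gap Radius} is $\Sig$-hard for simple polytopes when $3/2\le\alpha<2$. Our polytopes are not $0/1$-polytopes, so the results also do not cover perfect matching polytopes.
\end{remark}

\end{document}
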